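\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Fav}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ties and jumps of the favourite site\\ of simple random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
We prove a law of large numbers for ties between the most visited sites of the simple
random walk on $\Z$ and use it to solve two problems posed by Erd\H{o}s and R\'ev\'esz in 1984.
The time spent with more than one favourite site during $n$ steps, divided by $\sqrt n$, has an
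explicit limit law. The favourite site makes of the order of $n^{1/4}$ jumps, and the empirical
distribution of their sizes converges to a deterministic law whose weights decay as $d^{-3/2}$.
}

\medskip
{\small {\bf Key words}: favourite site, local time, simple random walk, branching process,
conditioned random walk, stable law}
\end{abstract}

\section{Introduction}

A favourite site of a random walk is a site that the walk has visited at least as often as any other.
Erd\H{o}s and R\'ev\'esz \cite{ER84} began the study of these sites and drew up a list of open
problems about them, see also \cite{ER87} and the survey \cite{ST}. It is now known that
on $\Z$ the favourite sites escape to infinity \cite{BG}, that eventually there are at most three
of them \cite{Toth}, and that there are three infinitely often \cite{DS}. Higher dimensions are
treated in \cite{HLOZ}. Here we solve two further problems of the list, on the frequency of ties and
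on the sizes of jumps.

Let $S_n$, $n\ge0$, be the simple symmetric random walk on $\Z$ with $S_0=0$, and put
\[
\xi(x,n)=\#\{0\le k\le n: S_k=x\},\qquad \xi^*(n)=\max_x\xi(x,n).
\]
The set of favourite sites is $\Fav(n)=\{x:\xi(x,n)=\xi^*(n)\}$.
(Some authors omit the visit at time $0$. This amounts to replacing $S_n$ by $S_{n+1}-S_1$ and does
not affect our results.) In one step $\Fav(n)$ either does not change, or gains the current position
of the walk, or collapses to that position.

The first problem asks how often there are several favourite sites. Let
\[
\kappa_n=\#\{1\le k\le n: \#\Fav(k)\ge2\},\qquad \nu_k=\min\{n:\kappa_n=k\}.
\]
The question is how these sequences grow, and in particular whether $\nu_k/k\to\infty$ almost surely.
It is recorded as open in \cite[Section 3.3]{ST}.

The second problem concerns the motion of the favourite site. As in \cite{ST}, let $\ell(n)$ be the
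most recently visited element of $\Fav(n)$, and let $j_1,j_2,\ldots$ be the successive non-zero
values of $|\ell(n)-\ell(n-1)|$. Erd\H{o}s and R\'ev\'esz asked for the limit behaviour of the jump
sizes, and expected them to tend to infinity. That expectation is already contradicted by \cite{DS},
where the three favourite sites are consecutive integers. At the other extreme, the largest jumps obey
a law of the iterated logarithm \cite{CRS}. Both results describe exceptional times. As far as we
know, the size of a typical jump, the number of jumps and the order of $\kappa_n$ have not been
determined.

We show that $\kappa_n/\sqrt n$ and $\nu_k/k^2$ converge in distribution, that $\nu_k=k^{2+o(1)}$
almost surely, and that every $d\ge1$ occurs in the sequence $(j_i)$ with a positive deterministic
frequency. All these statements follow from a law of large numbers for the ties themselves.

We use Knight's description of local times by branching processes \cite{Knight}, which was applied to
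ties in \cite{TW}, \cite{Toth} and \cite{DS}. We apply it to the time-reversed path. This path is cut at its last
visit to the origin, and its cycles are split binomially into positive and negative ones, as is done in
\cite{GS} for skew random walks. Our second moment bound uses a lowering argument from \cite{DS}.
The main new step is the asymptotic independence of ties. Conditioning on a tie turns out to change
the local time profile, up to a small error in total variation, only near the favourite site. The walk
then finds its favourites elsewhere, so that the change is forgotten.

Section~\ref{ties} contains the results on ties, and Section~\ref{appl} the answers to the two
problems. They are proved in Section~\ref{proofs}. In Section~\ref{span} we find the asymptotics of
the limiting frequencies for large $d$.

\section{Law of large numbers for ties}
\label{ties}

Let $T_h=\min\{n:\xi^*(n)=h\}$. The set $\Fav(T_h)$ has one element, and $\Fav(n)$ can only grow for
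$T_h\le n<T_{h+1}$. If it acquires a second element, we say that there is a {\it tie at level} $h$. We
denote this event by $A_h$, and the time when the second element appears by $\sigma_h$. The
{\it span} of the tie is the distance between the two elements of $\Fav(\sigma_h)$, and its
{\it duration} is $T_{h+1}-\sigma_h$. Let $A_h(d)$ be the event that there is a tie of span $d$ at level
$h$, and put
\[
Z_h=\sum_{k\le h}1_{A_k},\qquad Z_h(d)=\sum_{k\le h}1_{A_k(d)}.
\]

The limiting constants are expressed through a random walk $W_y$, $y\ge0$, with standard normal steps.
Let $\varphi$ be the standard normal density and define
\begin{equation}
\label{V}
\tau=\min\{y\ge1:W_{y-1}+W_y\le0\},\qquad V(w)=w-\E(W_\tau\,|\,W_0=w).
\end{equation}
We shall see that $V>0$ and that $V(w)-w^+$ is bounded. Let $K$ be the integral operator on $\R$ with
the symmetric kernel $K(u,v)=\varphi(v-u)1_{\{u+v>0\}}$, and set
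\begin{equation}
\label{ad}
f(w)=\varphi(2w)V(-w),\qquad a_d=8\,\langle f,K^{d-1}f\rangle>0,\qquad a=\sum_{d\ge1}a_d,
\end{equation}
where $\langle\cdot,\cdot\rangle$ denotes the integral of the product over $\R$.

\begin{theorem}
\label{T1}
The constant $a$ is finite. As $h\to\infty$, we have $\sqrt h\,\P(A_h)\to a$ and
$\sqrt h\,\P(A_h(d))\to a_d$ for every $d\ge1$.
\end{theorem}

\begin{theorem}
\label{T2}
As $h\to\infty$, the following limits hold in $L^1$:
\[
\frac{Z_h}{\sqrt h}\to 2a,\qquad \frac{Z_h(d)}{\sqrt h}\to 2a_d,\quad d\ge1.
\]
\end{theorem}

The arguments of \cite{Toth} and \cite{DS} rest on upper and lower bounds for the probabilities of
multiple ties, and decide whether such ties occur infinitely often. A law of large numbers requires
exact asymptotics at one level, together with asymptotic independence of levels of the same order of magnitude.
Note that the limits in Theorem~\ref{T2} are deterministic, although the rescaled local time profile at
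time $T_h$ remains random.

In Section~\ref{span} we show that $a_d\sim(2\pi d^3)^{-1/2}$. The same exponent $3/2$ governs the
distance between the two highest values of a random walk with finite variance, see \cite{MMS}.

\section{Application to the problems of Erd\H{o}s and R\'ev\'esz}
\label{appl}

Throughout, $\Lambda$ is the maximum over space of the occupation density of a standard Brownian motion
at time $1$, and $\Rightarrow$ denotes convergence in distribution.

\subsection{Jumps of the favourite site}

Let $J_n$ be the number of jumps of $\ell$ up to time $n$, and $J_n(d)$ the number of those of size $d$.
Put $b_d=(2+1/d)a_d$ and $b=\sum_d b_d$.

\begin{theorem}
\label{T3}
For every $d\ge1$ the following limits hold in probability, as $n,m\to\infty$:
\[
\frac{J_n}{\sqrt{\xi^*(n)}}\to b,\qquad \frac{J_n(d)}{\sqrt{\xi^*(n)}}\to b_d,\qquad
\frac{\#\{i\le m: j_i=d\}}{m}\to\frac{b_d}{b}.
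\]
In particular, $n^{-1/4}J_n\Rightarrow b\sqrt\Lambda$.
\end{theorem}

\subsection{Time spent with several favourite sites}

\begin{theorem}
\label{T4}
Let $G$ be a standard normal random variable independent of $\Lambda$. Then
\[
\left(\frac{\xi^*(n)}{\sqrt n},\frac{\kappa_n}{\sqrt n}\right)\Rightarrow
\left(\Lambda,\frac{a^2\Lambda}{G^2}\right),\qquad
\frac{\nu_k}{k^2}\Rightarrow\frac{G^4}{a^4\Lambda^2}.
\]
\end{theorem}

The exponents in the last two theorems also hold along almost every path.

\begin{theorem}
\label{T5}
Almost surely, for every $d\ge1$,
\[
J_n=n^{1/4+o(1)},\quad J_n(d)=n^{1/4+o(1)},\quad \kappa_n=n^{1/2+o(1)},\quad \nu_k=k^{2+o(1)}.
\]
In particular, $\nu_k/k\to\infty$ almost surely.
\end{theorem}

\begin{rem}
{\rm We do not know whether the limits in Theorem~\ref{T2}, and the limits in probability in
Theorem~\ref{T3}, hold almost surely.}
\end{rem}

\section{Proofs}
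\label{proofs}

Positive constants $c,C$ may change from line to line and never depend on the level. Besides
classical limit theorems for sums of independent variables, we use the following results, and only for
Theorems~\ref{T3}--\ref{T5}.
\begin{enumerate}
\item[(F1)] Almost surely, $\#\Fav(n)\le3$ for all large $n$ (\cite{Toth}).
\item[(F2)] Almost surely, $c\sqrt{n/\log\log n}\le\xi^*(n)\le C\sqrt{n\log\log n}$ for all large $n$
(\cite{Kesten}).
\item[(F3)] The path $(S_{[nt]}/\sqrt n)_{t\le1}$ and the variable $\xi^*(n)/\sqrt n$ converge jointly in
distribution to a Brownian motion and its maximal occupation density $\Lambda$ (\cite{Revesz}).
\end{enumerate}
A {\it cycle} of a walk is its part between two successive visits to a given site, by default the
origin.

\subsection{Proof of Theorem \ref{T2}}

Let $\mu_h$ be the law of the profile $\zeta(y)=\xi(S_n+y,n)$, $y\in\Z$, at $n=T_h$. Let $\mu_h^d$ be its
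law at $n=\sigma_h$, conditioned on $A_h(d)$. Under both laws $\zeta\le\zeta(0)=h$, and we write
$\gamma(y)=(h-\zeta(y))/\sqrt h$. We deduce Theorem~\ref{T2} from Theorem~\ref{T1} and three lemmas.

\begin{lemma}
\label{L1}
Fix $d\ge1$.
\begin{enumerate}
\item[1)] The total variation distance between the laws of $(\zeta(y))_{|y|>M}$ under $\mu_h$ and under
$\mu_h^d$ has an upper limit, as $h\to\infty$, which tends to $0$ as $M\to\infty$.
\item[2)] $\lim_{R\to\infty}\limsup_{y\to\infty}\limsup_{h\to\infty}\mu_h(\gamma(y)>R\sqrt y)=0$.
\item[3)] For $M>d$, the smallest non-zero value of $\gamma$ on $[-M,M]$ converges in distribution under
$\mu^d_h$ to a strictly positive variable. Moreover, for every $R\ge1$,
\[
\lim_{M\to\infty}\limsup_{h\to\infty}\mu_h^d\Big(\min_{|y|>M}\gamma(y)\le R\Big)=0.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{L2}
Fix $M\ge1$ and $\eps\in(0,1)$. Let $\zeta$ have law $\mu_k$, and let $\lambda(y,n)$ be the number of visits
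to $y$ at times $1,\ldots,n$ by an independent simple random walk started at $0$. With probability
tending to one as $k\to\infty$, for all $n$ such that $\lambda(0,n)\le k/\eps$,
\begin{equation}
\label{forget}
k+\max_{|y|\le M}\lambda(y,n)<\max\Big\{(1+\eps)k,\ \max_{|y|>M}\big(\zeta(y)+\lambda(y,n)\big)\Big\}.
\end{equation}
\end{lemma}

\begin{lemma}
\label{L3}
Fix $d\ge1$. The variables $Z_h(d)/\sqrt h$ are uniformly integrable. If $D_{h,\eps}$ is the largest
number of ties of span $d$ with levels in a subinterval of $[1,h]$ of length $\eps h$, then
$\lim_{\eps\to0}\limsup_{h\to\infty}\E D_{h,\eps}/\sqrt h=0$.
\end{lemma}

Fix $d$, $\eps\in(0,1)$ and $H>0$, and put $g(x)=\min(x,H)$. Let $X_h(t)$ be the number of ties of span $d$ with
levels in $(t,h]$, divided by $\sqrt h$, and let $X_h=X_h(0)$. By Theorem~\ref{T1}, $\E X_h\to2a_d$.
We first show that, uniformly in $\eps h\le k\le h$,
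\begin{equation}
\label{indep}
\E\big(g(X_h(k+\eps h))\,\big|\,A_k(d)\big)=\E g(X_h(k+\eps h))+o(1),\qquad h\to\infty.
\end{equation}
By the strong Markov property, the local times after $T_k$, centred at $S_{T_k}$, evolve as
$\zeta+\lambda(\cdot,n)$, with $\zeta$ and $\lambda$ as in Lemma~\ref{L2}. Given $A_k(d)$, the local times
after $\sigma_k$, centred at $S_{\sigma_k}$, evolve as $\tilde\zeta+\lambda(\cdot,n)$, where $\tilde\zeta$
has law $\mu_k^d$. Let $\eta>0$. By Part 1) of Lemma~\ref{L1} there is $M$ such that, for large $k$, we can
couple $\zeta$ and $\tilde\zeta$ to agree outside $[-M,M]$ with probability at least $1-\eta$. Use the same
independent $\lambda$ for both.

Suppose that the profiles do agree outside $[-M,M]$, and that the event of Lemma~\ref{L2} occurs. Let $n$
be a time at which one of the two evolutions has maximum $k'\in(k+\eps h,h]$. Then
$\lambda(0,n)\le h\le k/\eps$, and the right side of (\ref{forget}) is at most $k'$. So both evolutions are
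below $k'$ on $[-M,M]$, and hence they have the same maximum and the same favourite sites at time $n$.
Consequently they have the same ties at the levels in $(k+\eps h,h]$. Since $\eta$ is arbitrary, this
proves (\ref{indep}).

Listing the ties in decreasing order of their levels gives
\[
\frac1{\sqrt h}\sum_{k\le h}1_{A_k(d)}\,g(X_h(k))=\frac1{\sqrt h}\sum_{i=0}^{Z_h(d)-1}g\Big(\frac i{\sqrt h}\Big)
\ge\frac12\,g(X_h)^2-\frac H{\sqrt h}.
\]
We bound the expectation of the left side. The levels $k<\eps h$ contribute at most $CH\sqrt\eps$. For the
other levels we use
\[
g(X_h(k))\le g(X_h(k+\eps h))+g(D_{h,\eps}/\sqrt h),
\]
then (\ref{indep}), and then the inequality
\[
\frac1{\sqrt h}\sum_{k\le h}\P(A_k(d))\,\E X_h(k)=\frac1h\sum_{k<k'\le h}\P(A_k(d))\,\P(A_{k'}(d))\le\frac12(\E X_h)^2.
\]
The result is
\[
\E g(X_h)^2\le(\E X_h)^2+CH\sqrt\eps+2\,\E\big(X_h\,g(D_{h,\eps}/\sqrt h)\big)+o(1).
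\]
By Lemma~\ref{L3} the third term on the right vanishes as $h\to\infty$ and then $\eps\to0$. Let $X$ be any
subsequential limit in distribution of $X_h$. Letting $H\to\infty$ we get $\E X^2\le4a_d^2$, while
$\E X=2a_d$ by uniform integrability. Therefore $X=2a_d$, and $X_h\to2a_d$ in $L^1$. The statement for
$Z_h$ follows, because by Theorem~\ref{T1}
\begin{equation}
\label{tail}
\lim_{h\to\infty}\frac1{\sqrt h}\,\E\sum_{d>M}Z_h(d)=2\sum_{d>M}a_d\to0,\qquad M\to\infty.
\end{equation}

\subsection{Proofs of Theorem \ref{T1} and Lemma \ref{L1}}
\label{onelevel}

Let $p(N,\cdot)$ be the law of a sum of $N$ independent geometric variables with mean one:
\[
p(N,j)=\binom{N+j-1}{j}2^{-N-j},\quad N\ge1,\ j\ge0,\qquad p(0,j)=1_{\{j=0\}}.
\]
For $i\ge0$ and $m\in\{0,1,\ldots,\infty\}$ let $\Q_{i,m}$, with expectation $\E_{i,m}$, be the law of the
following branching process $U_y$, $y\ge0$. It starts at $U_0=i$, and, given the past, $U_{y+1}$ has law
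$p(N_y,\cdot)$, where $N_y=U_y+1_{\{y<m\}}$. Put
\[
\zeta(y+1)=N_y+U_{y+1},\qquad y\ge0.
\]
For finite $m$ the process dies out almost surely. A {\it configuration} is a triple $(m,U,U')$ of an
integer $m$ and two sequences. Define a measure on configurations by
\begin{equation}
\label{Mh}
\M_h=\sum_{m\in\Z}\ \sum_{i=0}^{h-1}\binom{h-1}{i}2^{1-h}\ \delta_m\otimes\Q_{i,m^+}\otimes\Q_{h-1-i,m^-}.
\end{equation}
The profile of a configuration has $\zeta(0)=h$. Its values at $1,2,\ldots$ are computed from $U$, and those
at $-1,-2,\ldots$ are computed in the same way from $U'$. Primes will always refer to $U'$.

To the path $S_0,\ldots,S_n$ we attach a configuration as follows. Consider the reversed path
$S_{n-k}-S_n$, $0\le k\le n$. Let $m$ be its endpoint, $U_y$ the number of its steps from $y+1$ to $y$, and
$U'_y$ the number of its steps from $-y-1$ to $-y$.

\begin{prop}
\label{P1}
If $\xi(S_n,n)=h$, then the attached configuration has profile $\xi(S_n+\cdot,n)$. For any set $F$ of
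configurations, $\M_h(F)$ is the expected number of times $n$ at which $\xi(S_n,n)=h$ and the attached
configuration belongs to $F$.
\end{prop}

In particular, $\mu_h$ is given by the restriction of $\M_h$ to the set where $\zeta(y)<h$ for all $y\ne0$.
Likewise, $\P(A_h(d))\mu_h^d$ is given by its restriction to the set where $\zeta=h$ at $0$ and at exactly
one of $\pm d$, and $\zeta<h$ elsewhere.

For $0\le i<h$ we use the notation
\[
w_y=\frac{h/2-U_y}{\sqrt h},\qquad
\tau=\min\{y\ge1:\zeta(y)\ge h\},\qquad \psi(w)=\min(1,e^{-w}),
\]
\[
q(i)=\Q_{i,0}(\tau=\infty),\qquad r(i)=\sum_{1\le m<\infty}\Q_{i,m}(\tau=\infty).
\]
Since $\gamma(y)=w_{y-1}+w_y-h^{-1/2}1_{\{y\le m\}}$, this $\tau$ is the discrete counterpart of the one in
(\ref{V}).

\begin{prop}
\label{P2}
For large $h$, all $0\le i<h$ and all $0\le m\le\infty$,
\begin{gather}
\label{green}
\E_{i,m}\sum_{0\le y<\tau}\psi(w_y)^2\,1_{\{N_y\ge1\}}\le C,\\
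\label{qr}
\Big|\frac{\sqrt h}2q(i)-w_0^+\Big|\le C,\quad r(i)\le C\sqrt h\,(1+w_0^+),\quad
\E_{i,\infty}\tau\le C\sqrt h\,(1+|w_0|).
\end{gather}
If $h\to\infty$ and $w_0\to w$, then $\frac{\sqrt h}2q(i)\to V(w)$ and $\frac2{\sqrt h}r(i)\to V(w)$.
\end{prop}

\begin{prop}
\label{P3}
The function $V$ is positive, $V(w)-w^+$ is bounded, and $KV=V$. Thus $\hat K(u,v)=K(u,v)V(v)/V(u)$ is a
Markov kernel. For fixed $w$ and $j$, as $n\to\infty$,
\[
\|\hat K^{n-j}(w,\cdot)-\beta_n\|_{L^1}\to0,\qquad\mbox{where}\quad
\beta_n(v)=\sqrt{\frac2{\pi n^3}}\,v^2e^{-v^2/(2n)}1_{\{v>0\}}.
\]
\end{prop}

The propositions are proved at the end of this subsection.

\paragraph{The profile near the origin.}
Fix $M>d$ and consider $\mu_h$ first. By (\ref{qr}) the configurations with $|m|\le M$ have total mass
$O(1/h)$, since each side contributes a factor $O(h^{-1/2})$. The configurations with $m>M$ and given values
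of $U_0,\ldots,U_M,U'_1,\ldots,U'_M$ have mass
\begin{multline}
\label{window}
\Big[\binom{h-1}{U_0}2^{1-h}\prod_{0\le y<M}p(U_y+1,U_{y+1})\,p(U'_y,U'_{y+1})\Big]\\
\times\Big[1_{\{\tau>M,\,\tau'>M\}}\,r(U_M)\,q(U'_M)\Big],
\end{multline}
where $U'_0=h-1-U_0$. Pass to the variables $w_y,w'_y$ and spread the mass of each lattice point uniformly
over a cube of side $h^{-1/2}$. By the local limit theorem and Scheff\'e's lemma, the first bracket gives a
density which converges in $L^1$ to a Gaussian one. The second bracket converges almost everywhere by
Proposition~\ref{P2}. It is at most $C(1+|w_M|)(1+|w'_M|)$, so its second moment with respect to the first
bracket is bounded. Hence the density given by (\ref{window}) converges in $L^1$ to
\begin{equation}
\label{limit}
2\varphi(2w_0)\,V(w_M)V(w'_M)\prod_{0\le y<M}K(w_y,w_{y+1})K(w'_y,w'_{y+1}),\qquad w_0'=-w_0.
\end{equation}
The case $m<-M$ has the same limit. As $\mu_h$ is a probability measure and $KV=V$, we get
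\begin{equation}
\label{norm}
4\langle f,V\rangle=1.
\end{equation}
So in the limit $w_0$ has density $4fV$, and, given $w_0$, the sequences $w_y$ and $w'_y$ are independent
$\hat K$-chains. Part 2) of Lemma~\ref{L1} now follows from Proposition~\ref{P3}.

Next consider a tie at the site $d$. The value $U_d=h-N_{d-1}$ is then forced, so that
$w_d=-w_{d-1}+O(h^{-1/2})$. By Stirling's formula, the probability of such a step from a state with $w_y=w$
and $N_y=N$ satisfies
\begin{equation}
\label{tie}
\sqrt h\,p(N,h-N)=\sqrt h\binom{h-1}{N-1}2^{-h}\le Ce^{-cw^2}1_{\{N\ge1\}},
\end{equation}
and the left side tends to $\varphi(2w)$ locally uniformly. Move the factor $p(N_{d-1},U_d)$, multiplied by
$\sqrt h$, into the second bracket of (\ref{window}), and let the indicator there refer only to the sites
other than $d$. The argument above applies again. It gives convergence in $L^1$ to (\ref{limit}), with
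$K(w_{d-1},w_d)$ replaced by $\varphi(2w_{d-1})$ and with $w_d=-w_{d-1}$. The integral of this limit is
$2\langle f,K^{d-1}f\rangle$. There are two choices for the side of the tie and two for the sign of $m$, and
the terms with $|m|\le M$ are again negligible. Therefore $\sqrt h\,\P(A_h(d))\to a_d$. The first statement of
Part 3) of Lemma~\ref{L1} also follows, since $K(u,v)=0$ unless $u+v>0$.

To prove Part 1), observe that, given $|m|>M$, the sign of $m$ and the pair $(U_M,U'_M)$, the law of
$(\zeta(y))_{|y|>M}$ is the same under $\mu_h$ and $\mu^d_h$. So the upper limit in question is at most the total variation
distance between the two limit laws of $({\rm sgn}\,m,w_M,w'_M)$. In both of them the sign is uniform and
independent of the pair. The law of the pair is a mixture of products
$\hat K^{M-j}(u,\cdot)\otimes\hat K^{M-j'}(u',\cdot)$ with $j,j'\in\{0,d\}$, and the mixing distribution does
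not depend on $M$. By Proposition~\ref{P3} and dominated convergence, the distance of either law from
$\beta_M\otimes\beta_M$ tends to $0$.

\paragraph{The profile far from the origin.}
For one branching process, let $F_M$ be the event that $M<\tau<\infty$, $\zeta(\tau)=h$ and $\zeta(y)<h$ for
all $y>\tau$. Decompose it according to $y=\tau-1\ge M$. The step from $y$ is bounded by (\ref{tie}) and
leads to a state with $|w_{y+1}|\le|w_y|+1$. The rest of the trajectory is bounded by (\ref{qr}). Since
$(1+|w|)e^{-cw^2}\le C\psi(w)^2$, the Markov property at $M$ and (\ref{green}) give
\begin{align}
\label{far0}
\Q_{i,0}(F_M)&\le Ch^{-1}\,\Q_{i,0}(\tau>M),\\
\label{far1}
\sum_{m\ge1}\Q_{i,m}(F_M)&\le C\,\Q_{i,\infty}(\tau>M)+Ch^{-1}\,\E_{i,\infty}\tau.
\end{align}
In (\ref{far1}) the first term accounts for $\tau\le m$, where summation over $m$ gives the rest of the
trajectory the weight $q+r$. The second term accounts for $\tau>m$, where we apply the Markov property at
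$m$ and (\ref{far0}) with $M=0$.

Multiply (\ref{far0}) by the weight $(q+r)(h-1-i)$ of the opposite side, multiply (\ref{far1}) by
$q(h-1-i)$, and average over the binomial variable $i$. This yields
\[
\limsup_{h\to\infty}\sqrt h\sum_{d>M}\P(A_h(d))\le
C\int(1+|w|)\,\varphi(2w)\,\P(\tau>M\,|\,W_0=w)\,dw.
\]
The right side tends to $0$ as $M\to\infty$, because $\tau$ is finite for the Gaussian walk. This completes
the proof of Theorem~\ref{T1}.

If $\gamma(y)\le R$ for some $y>M$, then $w_y\le R$ for some $y\ge M$. Replace $F_M$ by the event that this
happens and $\tau=\infty$, and sum over $y$. For large $h$ we have
$1_{\{w_y\le R\}}\le e^{2R}\psi(w_y)^21_{\{N_y\ge1\}}$, which we use in place of (\ref{tie}). We obtain
(\ref{far0}) and (\ref{far1}) with the right sides multiplied by $C_R\sqrt h$. This proves the second
statement of Part 3) for $\mu_h$, and Part 1) transfers it to $\mu_h^d$. Lemma~\ref{L1} is proved.

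\subsubsection{Proof of Proposition \ref{P1}}

Reversal is a bijection on paths of length $n$, and the reversed path has local times $\xi(S_n+\cdot,n)$.
Counting arrivals at each site gives the formula for the profile. It remains to sum $2^{-n}$ over the
reversed paths with a given configuration. By symmetry, let $m\ge0$.

Such a path is determined by the order of the left and right departures at each site. The orders are arbitrary,
except that the last departure from each visited site other than $m$ points towards $m$. Each departure
carries a factor $1/2$. Thus a site $y\ge1$, $y\ne m$, contributes $p(N_{y-1},U_y)$, and a site $-y\le-1$
contributes $p(U'_{y-1},U'_y)$. Before its last visit to the origin the path makes $h-1$ cycles, of which
$i=U_0$ are positive. Their order contributes $\binom{h-1}i2^{1-h}$. If $m\ge1$, the last departure from the
origin gives a further factor $1/2$, while the site $m$ contributes
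\[
\binom{U_{m-1}+U_m}{U_m}2^{-U_{m-1}-U_m}=2p(N_{m-1},U_m).
\]
The product of all these factors is the mass prescribed by (\ref{Mh}).

\subsubsection{Proof of Proposition \ref{P2}}

Consider a step from a time $y<\tau$, and write $w=w_y$, $\tilde w=w_{y+1}$ and $N=N_y\le h$. Then
$\tilde w=w-\Delta-h^{-1/2}1_{\{y<m\}}$, where $\Delta=(U_{y+1}-N)/\sqrt h$. Conditionally on the past,
\[
\E e^{t\Delta}=\big(1-(e^{t/\sqrt h}-1)^2\big)^{-N},\quad\mbox{so that}\quad
\E e^{2|\Delta|}\le C,\quad \E e^{\Delta}\ge1+N/h.
\]
If $w\ge0$ and $N\ge1$, then $N/h\ge ce^{-w/2}$. Indeed, either $N\ge h/4$, or $w>\sqrt h/4$ and
$N/h\ge1/(16w^2)$. Since $\psi(x)\ge e^{-x}-e^{-2x}$, there is a constant $w_*>0$ such that
\[
\E\psi(\tilde w)-\psi(w)\ge ce^{-3w/2}-Ce^{-2w}\ge\psi(w)^2,\qquad w\ge w_*,\ N\ge1.
\]
Let $\chi$ be the conditional probability that $\tau=y+1$. If $w<w_*$, then
$\chi\ge\P(\Delta\ge2w_*)\ge c_*>0$ by the central limit theorem. The expected decrease of the non-negative
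process $(1+2/c_*-\psi(w_y))1_{\{\tau>y\}}$ in this step is at least
\[
2\chi/c_*+\E\psi(\tilde w)-\psi(w)\ge\psi(w)^21_{\{N\ge1\}}.
\]
Summing over $y$ proves (\ref{green}).

If $1\le y<\tau$ and $w_y<0$, then $w_{y-1}>0$ and $N_{y-1}\ge1$. As $\E e^{-2\tilde w}\le Ce^{-2w}$, it follows
from (\ref{green}) that
\begin{equation}
\label{green2}
\E_{i,m}\sum_{1\le y<\tau}e^{-2w_y}1_{\{N_y\ge1\}}\le C.
\end{equation}
If $w\ge0$, then $\tau=y+1$ implies $N\ge1$, $\Delta\ge2w-1$ and $|\tilde w|\le2|\Delta|+2$. Hence
$\E(\tilde w^2;\tau=y+1)\le Ce^{-2w}1_{\{N\ge1\}}$. If $w<0$, then $\E\tilde w^2\le C(1+w^2)\le Ce^{-2w}$. So
(\ref{green2}) gives
\begin{equation}
\label{over}
\E_{i,m}(w_\tau^2;\tau<\infty)\le C\big(1+(w_0^-)^2\big).
\end{equation}

The rest is optional stopping, with martingales like those in \cite[Section 3.1]{DS}. Under $\Q_{i,0}$ the
process $w_{y\wedge\tau}$ is a uniformly integrable martingale, and it tends to $\sqrt h/2$ on
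$\{\tau=\infty\}$. Under $\Q_{i,\infty}$ the conditional means of the increments of $w_y$ and $w_y^2$ are
$-h^{-1/2}$ and $1+3/h-4w_y/\sqrt h$. Stop at $\tau\wedge n$ and let $n\to\infty$, which is justified by
(\ref{over}) and the bound $|w_y|\le\sqrt h$ for $y<\tau$. We get
\begin{gather}
\label{os}
\frac{\sqrt h}2q(i)=w_0-\E_{i,0}(w_\tau;\tau<\infty),\qquad
\frac{\E_{i,\infty}\tau}{\sqrt h}=w_0-\E_{i,\infty}w_\tau,\\
\label{os2}
\frac4{\sqrt h}\,\E_{i,\infty}\sum_{0\le y<\tau}w_y=\Big(1+\frac3h\Big)\E_{i,\infty}\tau+w_0^2-\E_{i,\infty}w_\tau^2.
\end{gather}
By (\ref{over}) and (\ref{os}), the bound on $\E_{i,\infty}\tau$ in (\ref{qr}) holds, and so does the bound on
$q$ when $w_0\ge0$. When $w_0<0$, use $q(i)=\E_{i,0}(q(U_1);\tau>1)$ and note that $0<w_1\le|\Delta|$ on
$\{\tau>1\}$.

By the Markov property, $r(i)=\E_{i,\infty}\sum_{1\le y<\tau}q(U_y)$. The bounds on $q$ and
$\E_{i,\infty}\tau$, together with (\ref{green2}) and (\ref{os2}), give
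\begin{equation}
\label{r}
r(i)=\frac2{\sqrt h}\,\E_{i,\infty}\sum_{0\le y<\tau}w_y+O(1+|w_0|)=\frac12\,\E_{i,\infty}\tau+O(1+w_0^2).
\end{equation}
Since $|w_0|\le\sqrt h$, this proves the bound on $r$ for $w_0\ge0$. For $w_0<0$ use
$r(i)=\E_{i,\infty}((q+r)(U_1);\tau>1)$ as before.

Finally, let $w_0\to w$. For $m=0$ and for $m=\infty$, the finite-dimensional distributions of $(w_y)$
converge to those of the Gaussian walk started at $w$. For that walk $\tau<\infty$ and $W_{y-1}+W_y\ne0$
almost surely. Hence $w_\tau1_{\{\tau<\infty\}}\Rightarrow W_\tau$. By (\ref{over}), $W_\tau$ is integrable and
the expectations converge. The two limits now follow from (\ref{os}) and (\ref{r}).

\subsubsection{Proof of Proposition \ref{P3}}

Proposition~\ref{P2} shows that $V\ge0$ and $|V(w)-w^+|\le C_0$ for a constant $C_0$. Conditioning on the
first step in (\ref{V}) gives $V=KV$. Since $K(w,v)$ and $V(v)$ are positive for large $v$, we get $V>0$.
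The kernel $\hat K$ is an analogue of the random walk conditioned to stay positive \cite{BD}.

Let $P_n(u,v)$ be the transition density of Brownian motion killed at $0$. Realise $W$ as a Brownian motion
observed at integer times. A path which is positive on $[0,n]$ has $\tau>n$, so $K^n(u,v)\ge P_n(u,v)$ for
$u>0$ and almost all $v>0$. Hence $\hat K^n(u,v)$ and the transition density $P_n(u,v)v/u$ of the
three-dimensional Bessel process both dominate
\[
P_n(u,v)\,\frac{(v-C_0)^+}{u+C_0},
\]
whose integral in $v$ is at least $(u-C_0)/(u+C_0)$. The $L^1$ distance between the two densities is
therefore at most $4C_0/u$, for all $n$.

Now $\beta_n$ is the density of the length of a centred Gaussian vector in $\R^3$ with covariance $nI$. A fixed
shift of the mean and a fixed change of $n$ alter the law of this vector by $o(1)$ in total variation.
Thus $\limsup_n\|\hat K^{n-j-k}(u,\cdot)-\beta_n\|_{L^1}\le4C_0/u$ for fixed $u>0$, $j$ and $k$. On the other
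hand, for $R>0$,
\[
\hat K^k(w,(-\infty,R])\le\frac{R+C_0}{V(w)}\,\P(\tau>k\,|\,W_0=w)\to0,\qquad k\to\infty.
\]
Condition on the position at time $k$, and let $n$, $k$ and $R$ tend to infinity in this order.

\subsection{Proof of Lemma \ref{L2}}

The numbers of visits to a finite set of sites during successive cycles are independent identically
distributed vectors with exponential tails. The number of visits to $y\ne0$ has mean $1$ and variance
$4|y|-2$. For $0<y<y'$ the covariance is $4y-1$, because the Green function of the walk killed at $0$
equals $2y$ at $(y,y')$ and at $(y',y)$. By Donsker's theorem, the processes
$(\lambda(y,n)-\lambda(0,n))/\sqrt k$, with $n$ the time of the $[tk]$-th return to $0$, converge jointly to
Brownian motions $B_y(t)$ with these covariances. The numbers of visits within a single one of the first
$k/\eps+1$ cycles are uniformly $o(\sqrt k)$ in probability. So the approximation holds at all times $n$ with
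$\lambda(0,n)\le k/\eps$.

Fix $\eta>0$. By Part 2) of Lemma~\ref{L1} choose $R$ such that
$\limsup_k\mu_k(\gamma(y)>R\sqrt y)<\eta$ for all large $y$. Let $p_0>0$ be the probability that a Brownian
motion with variance $4t$ stays above $R+1$ on $[\eps/2,1/\eps]$. Choose an integer $s$ with
$(1-p_0)^{s/2}<\eta$. Take sites $M<y_1<\cdots<y_s$. When $y_1$ and all the ratios $y_{j+1}/y_j$ tend to
infinity, the processes $B_{y_j}/\sqrt{y_j}$ converge to independent Brownian motions with variance $4t$.
We can therefore fix these sites so that the following holds for large $k$.

First, with probability at least $1-\eta$, for all $|y|\le M$ and all $n$ with $\lambda(0,n)\le k/\eps$,
\begin{equation}
\label{in}
\lambda(y,n)<\lambda(0,n)+\sqrt{ky_1}.
\end{equation}
Secondly, by Markov's inequality, with probability at least $1-2\eta$ at least half of the indices $j$
satisfy $\zeta(y_j)\ge k-R\sqrt{ky_j}$. Thirdly, given such a $\zeta$, with probability at least $1-2\eta$ one
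of these indices satisfies
\[
\lambda(y_j,n)>\lambda(0,n)+(R+1)\sqrt{ky_j}\quad\mbox{whenever}\quad \eps k/2\le\lambda(0,n)\le k/\eps.
\]

Suppose that all three events occur. If $\lambda(0,n)<\eps k/2$, then by (\ref{in}) the left side of
(\ref{forget}) is less than $(1+\eps)k$ for large $k$. Otherwise
$\zeta(y_j)+\lambda(y_j,n)>k+\lambda(0,n)+\sqrt{ky_j}$, and (\ref{forget}) again follows from (\ref{in}).
As $\eta$ is arbitrary, the lemma is proved.

\subsection{Proof of Lemma \ref{L3}}

We adapt the lowering argument of \cite[Section 3.2]{DS}. Call a tie of span $d$ {\it regular} if in its
configuration $|w_{d-1}|\le R$ and $|w_{d+1}|\le R$ on the side of the tie. Let $A^R_k$ be the event that there is a regular tie
at level $k$. For levels below a large constant depending on $R$ we declare $A_k^R$ empty. The $L^1$
convergence in Section~\ref{onelevel} shows that
\begin{equation}
\label{irreg}
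\lim_{R\to\infty}\limsup_{k\to\infty}\sqrt k\,\P(A_k(d)\setminus A_k^R)=0.
\end{equation}
We claim that
\begin{equation}
\label{pair}
\P(A^R_k\cap A_{k'}(d))\le\frac{C_R}{\sqrt{k(k'-k)}},\qquad k<k'.
\end{equation}
Centre the space at $S_{\sigma_k}$, let $\zeta$ be the profile at time $\sigma_k$, and consider two cases.

In the first case one of the two sites of $\Fav(\sigma_{k'})$ lies in $[-d-1,d+1]$. There are boundedly many
choices for these sites $x$ and $x'$, where $x$ is the one visited at time $\sigma_{k'}$. That time is the
$s$-th visit to $x$ after $\sigma_k$, where $s=k'-\zeta(x)\ge k'-k$. By then the walk must have made exactly
$k'-\zeta(x')$ new visits to $x'$. Their number is a sum of independent terms, of which $s-1$ come from cycles at
$x$ and have a fixed non-degenerate law. The Kolmogorov--Rogozin inequality bounds the conditional
probability by $C/\sqrt s$. So this case contributes at most $C\,\P(A_k(d))/\sqrt{k'-k}$.

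In the second case both sites lie outside $[-d-1,d+1]$. Take the configuration of a regular tie at level
$k$, say at the site $d$, and decrease $U_d$ by an integer $j\in[1,\sqrt k]$. This lowers $\zeta(d)$ and
$\zeta(d+1)$ by $j$ and changes no other value. The new configuration is therefore one of those that make
up $\mu_k$. In its mass only the factors $p(N_{d-1},U_d)$ and $p(N_d,U_{d+1})$ have changed. By the local
limit theorem each of them lies between $c_R/\sqrt k$ and $C/\sqrt k$, both before and after the change. So
the new mass is at least $c_R$ times the old one. A given configuration is obtained in at most two ways,
because $j$ is determined by the side. Finally, any continuation of the walk that produces the tie at level
$k'$ from the old profile also produces it from the lowered one. Averaging over $j$, we see that this case
contributes at most $C_R\,\P(A_{k'}(d))/\sqrt k$. Now (\ref{pair}) follows from Theorem~\ref{T1}.

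Let $Z^R_h$ and $D^R_{h,\eps}$ be defined as $Z_h(d)$ and $D_{h,\eps}$, with regular ties only. By (\ref{pair}),
\[
\E(Z^R_h)^2\le C_Rh,\qquad
\E(D^R_{h,\eps})^2\le\sum_{\substack{k,k'\le h\\ |k-k'|\le\eps h}}\P(A^R_k\cap A^R_{k'})
\le C\sqrt h+C_R\sqrt\eps\,h.
\]
By (\ref{irreg}), $\limsup_h\E(Z_h(d)-Z_h^R)/\sqrt h\to0$ as $R\to\infty$. Both statements of the lemma follow.

\subsection{Proof of Theorem \ref{T3}}
\label{proofT3}

Construct $S$ from independent simple random walks $Y^0,Y^1,\ldots$ as follows. If $\#\Fav(n)=1$, then
$S_{n+1}-S_n$ is the next unused step of $Y^0$. During the $i$-th tie it is the next unused step of $Y^i$ or of
$-Y^i$. The sign is chosen at the start of the tie, so that the negative direction of $Y^i$ points to the
older favourite. Every step uses a new fair coin, so $S$ is a simple random walk. Also, $Y^i$ is independent
of the path up to the start of the $i$-th tie. Let $\rho_i$ be the time of the first return of $Y^i$ to $0$, and
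$\delta_i$ the duration of the $i$-th tie. A return to a favourite site ends the tie, so $\delta_i\le\rho_i$.

The number of jumps of $\ell$ in $(T_k,T_{k+1}]$ is zero if there is no tie at level $k$. By (F1) it is at
most three for all large $k$. Suppose that there is a tie of span $d$, and that no third favourite appears at
this level. Then $\ell$ makes a jump of size $d$ at time $\sigma_k$. It jumps back at time $T_{k+1}$ exactly
when the corresponding walk $Y^i$ hits $-d$ before returning to $0$. For the successive ties of span $d$
these events for $Y^i$ are independent and have probability $1/(2d)$.

If $\rho_i\le t$, then during the tie the walk visits only sites within distance $t$, each at most $t$ times.
Hence, by Part 3) of Lemma~\ref{L1}, the probability of a third favourite given $A_k(d)$ tends to $0$. By
(\ref{tail}) the ties of large span are negligible. So Theorem~\ref{T2} and the law of large numbers give, in
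probability,
\[
\frac{J_{T_h}(d)}{\sqrt h}\to2a_d\Big(1+\frac1{2d}\Big)=b_d,\qquad \frac{J_{T_h}}{\sqrt h}\to b.
\]
The numerators are monotone in $h$. Therefore these limits, and those of Theorem~\ref{T2}, hold in
probability uniformly over $h\in[\eps\sqrt n,\sqrt n/\eps]$ as $n\to\infty$. By (F3) we may take $h=\xi^*(n)$
and $h=\xi^*(n)+1$, which proves the statements on $J_n$ and $J_n(d)$. For the empirical frequencies, note that
with probability tending to one the $m$-th jump occurs at a level between $(1-\eps)m^2/b^2$ and
$(1+\eps)m^2/b^2$.

\subsection{Proof of Theorem \ref{T4}}

We keep the notation of Section~\ref{proofT3} and put $\rho_i^+=\rho_i1_{\{Y^i_1=1\}}$. Recall that
$\P(\rho_i>t)\sim\sqrt{2/(\pi t)}$. We first prove that
\begin{equation}
\label{dur}
\frac1h\sum_{i\le Z_h}|\delta_i-\rho_i^+|\to0\quad\mbox{in probability}.
\end{equation}
Fix $\eps,\eta>0$ and $R\ge1$. The terms with $\rho_i\le\eps h$ have expected sum at most
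$\E Z_h\,\E(\rho_1;\rho_1\le\eps h)\le C\sqrt\eps\,h$.

Call a tie at a level $k\le h$ {\it good} if its span is at most $M$, and its profile satisfies
$k-\zeta(y)>R\sqrt h$ for $|y|>M$ and $k-\zeta(y)>h^{1/4}$ for the non-favourite sites with $|y|\le M$. We can
choose $M$ so that the expected number of the other ties is at most $\eta\sqrt h$ for large $h$. To see this,
discard the levels below a small multiple of $h$ by Theorem~\ref{T1}, discard the large spans by
(\ref{tail}), and apply Part 3) of Lemma~\ref{L1} to the remaining spans. Whether a tie is good is known at
its start. So the probability that some tie which is not good has $\rho_i>\eps h$ is at most $C\eta/\sqrt\eps$.

If a tie is good and $Y^i_1=-1$, then $\rho_i^+=0$, and the tie ends no later than the next visit to one of the
two favourites. The expected time to that visit is at most $M$. These ties contribute $O(\sqrt h)$ to the expected sum.

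If a tie is good and $Y^i_1=1$, then $\delta_i=\rho_i^+$, unless the first cycle of $Y^i$ visits a site of
$[1,M]$ more than $h^{1/4}$ times, or some site more than $R\sqrt h$ times. The first event has probability
$o(h^{-1/2})$. The second has probability at most $2/(R\sqrt h)$. Indeed, the numbers of upcrossings of successive
edges form a non-negative martingale started at $1$, and the number of visits to a site is the sum of two of them.
Thus the probability that either event occurs for some good tie is at most $C/R+o(1)$. Letting $h\to\infty$,
then $\eta\to0$ and $R\to\infty$, and then $\eps\to0$, we obtain (\ref{dur}).

Let $\Theta(t)$ be the first passage time of a standard Brownian motion above $t$, so that $\Theta(t)$ has the
law of $t^2/G^2$. The $\rho_i^+$ are independent and $\P(\rho^+_i>t)\sim\frac12\sqrt{2/(\pi t)}$. By the
functional limit theorem for stable laws,
\begin{equation}
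\label{stable}
\Big(\frac1{\sqrt n}\sum_{i\le tn^{1/4}}\rho_i^+\Big)_{t\ge0}\Rightarrow\big(\Theta(t/2)\big)_{t\ge0}
\end{equation}
in the Skorokhod topology. Write $Z=Z_{\xi^*(n)}$. We have
\begin{equation}
\label{sandwich}
\sum_{i<Z}\delta_i\le\kappa_n\le\sum_{i\le Z}\delta_i,\qquad \frac Z{\sqrt{\xi^*(n)}}\to2a\quad\mbox{in probability},
\end{equation}
the last limit having been justified in Section~\ref{proofT3}. In particular, $\kappa_n/\sqrt n$ is tight.

The steps of $S$ made during ties form a simple random walk, and at most $\kappa_n$ of them are used by time
$n$. Hence $\max_{k\le n}|S_k-Y^0_k|/\sqrt n\to0$ in probability. Since $Y^0$ is independent of
$(\rho^+_i)$, the limits in (F3) and (\ref{stable}) hold jointly, with $\Theta$ independent of the Brownian
motion and so of $\Lambda$. The process $\Theta$ is almost surely continuous at the independent time
$a\sqrt\Lambda$. Apply (\ref{dur}) with $h$ a large multiple of $\sqrt n$. Then (\ref{stable}) and
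(\ref{sandwich}) give
\[
\Big(\frac{\xi^*(n)}{\sqrt n},\frac{\kappa_n}{\sqrt n}\Big)\Rightarrow\big(\Lambda,\Theta(a\sqrt\Lambda)\big),
\]
which is the first statement. The second follows from the identity $\{\nu_k\le n\}=\{\kappa_n\ge k\}$ with
$n=[tk^2]$.

\subsection{Proof of Theorem \ref{T5}}

Since $\E Z_h\le C\sqrt h$, Markov's inequality and the Borel--Cantelli lemma along powers of two give
$Z_h\le h^{1/2+o(1)}$ almost surely. In the same way, the bound $\P(\rho_1+\cdots+\rho_m>t)\le Cm/\sqrt t$ gives
$\rho_1+\cdots+\rho_m\le m^{2+o(1)}$. Together with (F1) and (F2), these prove the upper bounds on $J_n$,
$J_n(d)$ and $\kappa_n$.

For the lower bounds fix $d$, and let $E(h,x)$ be the event that the following conditions hold:
\begin{enumerate}
\item[(i)] no site $y\le0$ is visited more than $h/2$ times by time $T_{2h+1}$;
\item[(ii)] the site $x$ is not reached by time $T_{2h+1}$;
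\item[(iii)] at least $a_d\sqrt h/2$ of the ties with levels in $(h,2h]$ have span $d$, and the total duration of all
the ties with these levels is at least $h/\log h$.
\end{enumerate}
The probability of (iii) tends to one by Theorem~\ref{T2}, (\ref{dur}) and (\ref{stable}). Condition (ii) fails
with probability at most $h/x$, since $T_{2h+1}$ is no later than the end of the $2h$-th cycle.

The probability of (i) is bounded away from zero. Indeed, with probability at least $c$ the walk reaches the
site $h$ after at most $h/8$ visits to $0$. Given this, the maximal inequality for the martingale of crossing numbers shows
that, with probability at least $1/2$, no negative site has been visited more than $h/2$ times. After that, with
probability $(1-1/(2h))^{2h}\ge1/4$ the walk returns to $h$ at least $2h$ times before returning to $0$.

Put $h_i=\lceil e^{i^2}\rceil$ and $x_i=\lceil h_i/i^5\rceil$, and let $\theta_i$ be the hitting time of $x_i$. For
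large $i$ let $E_i$ be the event $E(h_i,x_{i+1}-x_i)$ for the walk $S_{\theta_i+n}-x_i$, $n\ge0$. By (ii) it is
determined by the steps between $\theta_i$ and $\theta_{i+1}$. So the events $E_i$ are independent, and
$\P(E_i)\ge c$ for large $i$. By the Borel--Cantelli lemma, almost surely for all large $i$ some $E_j$ with
$i-\sqrt i\le j\le i$ occurs. Also, $\P(\theta_j>j^4x_j^2)\le C/j^2$, so (F2) gives $\xi^*(\theta_j)\le h_j/2$ for
all large $j$.

Take such a $j$ for which $E_j$ occurs, and consider the times when the maximal local time of the restarted
walk lies in $(h_j,2h_j]$. At these times the local times of $S$ are at most $h_j$ on $(-\infty,x_j]$. To the
right of $x_j$ they coincide with those of the restarted walk. Hence the ties in (iii) are ties of $S$, with the
same levels, spans and durations. If $2h_i<\xi^*(n)\le2h_{i+1}$ and $i-\sqrt i\le j\le i$, then
$h_j=n^{1/2+o(1)}$ by (F2). Therefore $J_n(d)\ge n^{1/4+o(1)}$ and $\kappa_n\ge n^{1/2+o(1)}$. Finally,
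$\kappa_{\nu_k}=k$ gives the statement on $\nu_k$.

\section{A note on ties of large span}
\label{span}

We have no closed formula for the individual constants $a_d$, but their asymptotics is explicit.

\begin{prop}
\label{P4}
As $d\to\infty$, we have $a_d\sim(2\pi d^3)^{-1/2}$ and $b_d\sim(2/\pi)^{1/2}d^{-3/2}$. In particular, the limit
law of the jump sizes in Theorem~\ref{T3} has infinite mean.
\end{prop}

{\it Proof of Proposition \ref{P4}.}
Put $f_n=K^nf$ and $s_n=\|f_n\|_{L^1}$. By (\ref{norm}) and the symmetry of $K$, the function $4f_nV$ is the
density at time $n$ of the $\hat K$-chain with initial density $4fV$. Proposition~\ref{P3} gives
\begin{equation}
\label{fn}
\|4f_nV-\beta_n\|_{L^1}\to0.
\end{equation}
Since $K$ is dominated by the Gaussian kernel, $\|f_{n-1}\|_{L^\infty}\le s_{[n/2]}/\sqrt n$ for $n\ge4$. Applying
$K$ once more, we get
\begin{equation}
\label{sup}
f_n(v)\le\frac{s_{[n/2]}}{\sqrt n}\,\Phi(2v),
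\end{equation}
where $\Phi$ is the standard normal distribution function. Use (\ref{sup}) for $v\le\sqrt n/4$, and the identity
$4\langle f_n,V\rangle=1$ for $v>\sqrt n/4$. This gives $s_n\le\frac12s_{[n/2]}+C/\sqrt n$ for large $n$. By
induction $s_n\le C/\sqrt n$, and so $f_n(v)\le C\Phi(2v)/n$.

Let $g_n(v)=\beta_n(v)/(4v)$. By (\ref{fn}), the integral of $|f_n-g_n|$ over $v>\eps\sqrt n$ is $o(n^{-1/2})$. The
integral over the remaining $v$ is at most $C\eps n^{-1/2}+C/n$. Thus $\|f_n-g_n\|_{L^1}=o(n^{-1/2})$. As both
functions are $O(1/n)$, it follows that $\|f_n-g_n\|^2_{L^2}=o(n^{-3/2})$, whereas
$\|g_n\|_{L^2}^2=n^{-3/2}/(32\sqrt\pi)$. Write $d-1=n+n'$ with $|n-n'|\le1$. Then
\[
a_d=8\langle f_n,f_{n'}\rangle\sim8\langle g_n,g_{n'}\rangle\sim\frac{(d/2)^{-3/2}}{4\sqrt\pi}=\frac1{\sqrt{2\pi d^3}},
\]
and the proposition follows.

\end{document}
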